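\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\Diff}{\operatorname{Diff}}

\begin{document}

\title{Spaces of Doodles on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bartholomew, Fenn, Kamada and Kamada proved that a doodle on a surface has only one minimal diagram. We extend this theorem to families with any number of parameters, and we find exactly which doodles the extension holds for. The surface may be fixed, and then need not be closed or orientable, or it may change by surgery. As an application we determine the homotopy type of the space of closed plane curves without triple points. The component of the circle is equivalent to $S^2\vee S^2\vee S^3\vee S^3\vee S^3$, and every other component is equivalent to a torus.
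\end{abstract}

{\bf keywords:} doodles, minimal diagrams, spaces of curves, homotopy type

\section{Introduction}

A doodle is a system of closed curves on a surface, taken up to deformations which never create a triple point. The subject begins with Fenn and Taylor, \cite{FT}, and Khovanov, \cite{Kh}, who showed that on the $2$-sphere a diagram with fewest crossings is essentially unique. Bartholomew, Fenn, Kamada and Kamada, \cite{BFKK}, admitted all closed oriented surfaces, together with surgery away from the curves, and proved that each doodle has exactly one minimal diagram. For other work on classification see \cite{BF, Me, NS}.

These results concern the path components of a space of curves. Vassiliev, \cite{V}, studied that space for one circle in the plane by means of cohomology classes of finite order. Homotopy types are known for spaces of disjoint embedded circles, see \cite{Sm, Ge}, but we know of no such result for doodles with crossings. In this paper we show that, with explicit exceptions, the whole space of representatives of a doodle is homotopy equivalent to the space of its minimal diagrams.

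The main results are in Section~\ref{sect:main}. On a fixed surface the statement holds if and only if a reduced diagram has no region of four simple kinds (Theorem~\ref{thm:fixed}). When surgery is allowed it holds if and only if the doodle has no trivial component. Families of representatives are then classified by their monodromy in the finite symmetry group of the minimal diagram (Theorem~\ref{thm:stable}). For such doodles the uniqueness theorem of \cite{BFKK} is the case of families over an interval.

Section~\ref{sect:examples} gives examples. The space of representatives of a minimal diagram with $n$ circles, on its own surface, is equivalent to the $n$-torus if the genus is at least two. After one floating circle is added, the first homology is no longer finitely generated. We do not determine the homotopy type in all the exceptional cases, but in Section~\ref{sect:plane} we do so for the trivial plane curve. This completes the description of Vassiliev's space (Theorem~\ref{thm:plane}).

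The combinatorial input, Lemma~\ref{lem:newman}, is Newman's diamond argument, \cite{N}, as used in \cite{BFKK}. In a family with many parameters one also meets tangencies and cusps of high order. We treat them all at once. Each chain of monogons and bigons is described by a polynomial with only real roots, and the heat equation is applied to this polynomial. Its effect on the roots is classical, and goes back to Hermite, Poulain and P\'olya. The coordinates needed are built in Section~\ref{sect:chains}.

\section{Definitions}\label{sect:defs}

Let $M$ be a closed $1$-manifold and let $\Sigma$ be a surface without boundary, not necessarily compact or orientable. Following \cite{V}, a smooth map $f:M\to\Sigma$ is a {\bf doodle map} if it has no triple point, $f'\ne0$ at both preimages of each double point, and $f''\neq0$ wherever $f'=0$. The images of the zeros of $f'$ are {\bf cusps}. Cusps and double points are {\bf singular points}.

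Doodle maps form an open subset of $C^\infty(M,\Sigma)$, and we write $\cD(f)$ for the component of $f$. Open subsets of $C^\infty(M,\Sigma)$ have the homotopy type of CW complexes, \cite{P}, so it will be enough to prove weak equivalences.

A {\bf diagram} is an immersed doodle map whose double points are transverse. Two diagrams are {\bf isotopic} if they are joined by a path of diagrams. A {\bf monogon} or {\bf bigon} is a complementary region which is an open disc with one or two corners. A bigon is {\bf pinched} if both corners are at the same crossing. Monogons and unpinched bigons are called {\bf small} regions. A {\bf reduction} is the removal of a small region by a flat Reidemeister move, $H_1^-$ or $H_2^-$ in the notation of \cite{BFKK}. A generic path of doodle maps consists of isotopies, reductions and their inverses. A diagram is {\bf reduced} if it has no small region, and $\cR(f)$ denotes the space of reduced diagrams in $\cD(f)$.

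\begin{definition}{\rm
A region is {\bf exceptional} if it is a pinched bigon, or if it is the interior of a compact subsurface with smooth boundary which is a disc, an annulus or a M\"obius band.
}\end{definition}

Let $X$ be a compact manifold, possibly with corners. A {\bf family on $\Sigma$} is a smooth map $X\times M\to\Sigma$ whose restrictions $f_x$ are doodle maps. To allow surgery we use submersions, in the manner of \cite{MW}. A {\bf stable family} consists of a bundle $N\to X$ of closed $1$-manifolds, a submersion $E\to X$ whose fibres are oriented surfaces, and a smooth map $N\to E$ over $X$ whose restrictions $f_x$ are doodle maps. Only the germ of $E$ along the image of $N$ is retained. For either kind of family, a {\bf deformation} is a family over $X\times[0,1]$.

Two diagrams on closed oriented surfaces have the same germ exactly when they differ by homeomorphisms and surgeries away from the curves. So deformation classes of stable families over a point are the (unordered, unoriented) {\bf doodles} of \cite{BFKK}. In the stable setting, regions are always taken in the {\bf filled surface}, made by attaching discs to a regular neighbourhood of the curves. A {\bf minimal} diagram is one which is reduced on its filled surface. It has an exceptional region exactly when it has a {\bf trivial component}, that is, a circle without crossings.

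A {\bf strip chart} for a doodle map $f$ is a chart $(u,v)$ of the surface in which $f$ has one of the following forms, up to reparametrisation and an affine change of $u$.
\begin{itemize}
\item[(I)] Two arcs $t\mapsto(t,\,g(t)\pm h(t))$.
\item[(II)] One arc $t\mapsto(t^2,\,g(t)+h(t))$, with $g$ even and $h$ odd.
\item[(III)] A circle $t\mapsto(\cos t,\,g(t)+h(t))$, with $g$ even and $h$ odd.
\item[(IV)] A circle $t\mapsto(2t,\,g(t)+h(t))$, with $g(t+\pi)=g(t)$ and $h(t+\pi)=-h(t)$.
\end{itemize}
In (III) and (IV) we have $t\in\R/2\pi\Z$, and in (IV) also $u\in\R/2\pi\Z$. Any curve of one of these forms satisfies the conditions for a doodle map. By the Morse lemma with parameters, a slightly shrunken strip chart serves for all maps near $f$.

Every double point has a chart of type (I) and every cusp has one of type (II). The point has {\bf multiplicity} $k$ if $h$ vanishes there to order $k$ in the first case, or to order $2k+1$ in the second. This is the $\delta$-invariant of the singularity and does not depend on the chart. Let $c(f)\le\infty$ be the sum of the multiplicities.

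If $c(f)<\infty$, perturb $h$ near each singular point so that a zero of order $m$ becomes $m$ simple zeros. This gives a diagram $\hat f$ with $c(f)$ crossings, unique up to isotopy, called the {\bf resolution} of $f$. A singular point of multiplicity $k$ becomes a row of $k-1$ bigons, with a monogon at one end if the point was a cusp.

\begin{lemma}\label{lem:mult}
\begin{itemize}
\item[$(1)$] If $c(f)<\infty$, then $c(f_1)\le c(f)$ for all $f_1$ near $f$. If equality holds, then $\hat f_1$ and $\hat f$ are related by an isotopy which is small outside small discs about the singular points of $f$.
\item[$(2)$] After a small perturbation of a family, $c(f_x)$ is bounded. The perturbation may be taken to vanish over any closed set where the family consists of diagrams.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $h$ has $m$ zeros, counted with multiplicity, then a chart of type (I) contributes $m$ to $c$, and one of type (II) contributes $(m-1)/2$. By Rolle's theorem $m$ cannot increase under a small perturbation, and $m$ determines the local picture of the resolution.

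(2) Having multiplicity at least $k$ at a given pair of points of $M$, or at a given point, is a condition of codimension $k+1$ on jets. By multijet transversality, \cite{GG}, a generic family avoids it for $k=\dim X+2$. Then each $c(f_x)$ is finite, and (1) and compactness give a bound.
\end{proof}

\section{Chains of Monogons and Bigons}\label{sect:chains}

Suppose that no two small regions of a diagram have a common edge. Two small regions at a crossing then occupy opposite corners. A component of the union of the closed small regions is called a {\bf chain}. It is {\bf closed} if it is a cycle of bigons or a row with a monogon at each end. Otherwise it is {\bf open}, and is a row with at most one monogon, placed at an end.

Call a diagram {\bf degenerate} if it has an exceptional region, two small regions with a common edge, or a closed chain.

\begin{lemma}\label{lem:newman}
Let $f$ be a reduced diagram without exceptional regions. Every diagram equivalent to $f$ is non-degenerate and can be turned into $f$ by reductions and isotopies. This holds both on a fixed surface and in the stable setting.
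\end{lemma}

\begin{proof}
We first show that a reduction of a degenerate diagram is degenerate. This is clear unless the region removed touches the offending configuration. There are three ways in which it can.

(a) The edges of a pinched bigon are two distinct loops, so they use all four half-edges at its crossing. The region removed is a monogon at that crossing, and the pinched bigon becomes an exceptional disc.

(b) Two small regions with a common edge are bigons with the same two crossings. Any small region at one of these crossings is a bigon which shares an edge with one of the two. Removing it turns that neighbour into an exceptional disc.

(c) Removing a region from a closed chain leaves a shorter closed chain, with the following exceptions. A cycle of three bigons leaves a pinched bigon. A cycle of two leaves an exceptional annulus or M\"obius band. A row which loses its last crossing leaves an exceptional disc.

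Next, any two reductions of a non-degenerate diagram can be continued by reductions to a common diagram. If the two closed regions are disjoint, the moves commute. Otherwise they meet at one crossing and are not both monogons. If they are bigons, the two results are isotopic. If one is a monogon, removing it turns the bigon into a monogon, and removing this gives the same result as removing the bigon.

Call a diagram good if it can be reduced to $f$. Good diagrams are non-degenerate, because $f$ is. We show by induction on the number of crossings that every reduction $f_1$ of a good diagram is good. The good diagram has a good reduction $f_2$, and $f_1$ and $f_2$ reduce to a common diagram. That diagram is good by induction, so $f_1$ is good. Hence goodness is preserved by reductions and by their inverses.

In the stable setting we pass to the filled surface after each move. This keeps all disc regions and replaces an exceptional annulus by exceptional discs, so the same argument applies.
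\end{proof}

The {\bf spine} $\Gamma$ of a strip chart is the part of the curve between the first and last zeros of $h$, inclusive, in types (I) and (II). For these types we assume that $h$ has finitely many zeros, all of finite order. In types (III) and (IV) the spine is the whole curve. The chart is {\bf full} if it contains every vertical segment joining two points of $\Gamma$. The union $K$ of $\Gamma$ and these segments is then its {\bf hull}.

If $c(f)<\infty$, a chain of $\hat f$ gives a subset of the surface on collapsing the regions which were created by resolving. We call this subset a chain of $f$. Every singular point other than a transverse crossing lies in a chain.

\begin{lemma}\label{lem:onechart}
An open chain of $f$ is the hull of a full strip chart of type {\rm(I)} or {\rm(II)}. A closed chain of a map $S^1\to\R^2$ is the hull of one of type {\rm(III)} or {\rm(IV)}.
\end{lemma}

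\begin{proof}
At each singular point of the chain take a local strip chart in which the adjacent regions of the chain lie between the two branches, on the left and right. Place these charts side by side along the $u$-axis in the order of the chain, with coherent orientations. Join consecutive ones by two disjoint graphs, and close off each remaining monogon by a fold. The local charts extend along the edges by tubular neighbourhoods. They extend over the regions because every diffeomorphism of a circle extends over the disc.
\end{proof}

We need to choose these charts in families.

\begin{lemma}\label{lem:charts}
Consider a family over $X$ and a compact set $Z\subset X$. For $x\in Z$ let $\Gamma_x$ be a part of the curve which contains a singular point and is not just one transverse crossing. Suppose that near each point of $Z$ there is a smooth family of strip charts, of a given type, with spine $\Gamma_x$ for $x\in Z$. Then there is such a family over a whole neighbourhood of $Z$, defined up to the signs of $u$ and $v$.

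If the local charts are full, with hulls $K_x$ independent of the chart, then the new charts can be taken full with the same hulls. For type {\rm(IV)} we consider only this case, with $M=S^1$.
\end{lemma}

\begin{proof}
We construct functions near the compact set $\bigcup\Gamma_x$, or $\bigcup K_x$, in the total space, and impose conditions only for $x\in Z$. This suffices, since an immersion which is injective on a compact set is an embedding near it.

After changes of sign, any two of the local charts $(u_i,v_i)$ give the same orientation near $\Gamma_x$ and the same direction along it. The signs needed are locally constant on $Z$, and the construction commutes with changing them, so we suppress them. In type (IV) we normalise the $u_i$ to vanish at the image of a base point of $M$, and take averages in the infinite cyclic cover of a neighbourhood of $K_x$.

\smallskip
{\it Step 1: the function $u$ near $\Gamma_x$.}
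Put $u=\sum\lambda_i(x)u_i$, where $\lambda_i$ is a partition of unity. In types (I) and (IV), $uf_x$ has no critical point and there is nothing more to do.

In types (II) and (III), call a critical point of $u_if_x$ a tip. Since $\Gamma_x$ contains a singular point, a tip is either a cusp or lies on a loop, by which we mean an open arc of non-singular points of $\Gamma_x$ whose ends meet. Conversely every cusp is a tip, and by Rolle's theorem every loop contains one. Thus the $u_if_x$ increase in the same direction outside the loops, and $u$ needs correction only on the loops. We treat one tip at a time, say a minimum, and require the following.
\begin{itemize}
\item[$(*)$] $uf_x$ has just one critical point on the loop. It is non-degenerate, and there $du$ is positive on vectors pointing to the inner side of the loop.
\end{itemize}

Let $Z'\subset Z$ be the closed set where this tip is a cusp. Near a point of $Z'$, all the $u_if_x$ have positive second derivative on a common interval containing their tips, and all the $du_i$ are positive there on a common vector field. So near $Z'$ every convex combination of the $u_i$ satisfies $(*)$, the last clause by continuity in the coefficients.

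Choose a point $\tau(x)$ on the loop, depending smoothly on $x\in Z\setminus Z'$ and equal to the critical point of $uf_x$ near $Z'$. The loop is embedded, and $uf_x$ has equal values at its ends, falling at one end and rising at the other. Hence, locally in $x$, we can alter $u$ near a compact part of the loop so that $(*)$ holds with critical point $\tau(x)$. Once $\tau$ is fixed, $(*)$ is a convex condition. A second partition of unity, using the unaltered $u$ near $Z'$, achieves it everywhere.

For fixed $x\in Z$, sliding one of the given charts along the loops produces a chart $(u',v')$ with the same tips as $u$. At each point of $\Gamma_x$ the forms $du$ and $du'$ are positive on a common vector. This is $\pm f_x'$ away from the tips, $\pm f_x''$ at a cusp, and a normal vector at any other tip. Therefore
\begin{itemize}
\item[$(**)$] convex combinations of $du$ and $du'$ do not vanish near $\Gamma_x$.
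\end{itemize}

{\it Step 2: the function $u$ near $K_x$, in the full case.}
By $(**)$ we can interpolate between $du$ and $du'$ with a cutoff function. Locally in $x$, this extends $du$ from a neighbourhood of $\Gamma_x$ to a nowhere zero $1$-form $\alpha_i$ near $K_x$. Choose a conformal structure, so that ratios of $1$-forms are complex functions. Since $K_x\setminus\Gamma_x$ is a union of discs, $\alpha_i/\alpha_j$ has a unique logarithm near $K_x$ which vanishes near $\Gamma_x$. With a new partition of unity put
$$\alpha=\alpha_j\exp\sum_i\lambda_i\log(\alpha_i/\alpha_j).$$
This form is independent of $j$, is nowhere zero, and equals $du$ near $\Gamma_x$.

Consider a disc of $K_x\setminus\Gamma_x$ in the chart $(u',v')$. A vector field spanning $\ker\alpha$, suitably oriented, points inwards along its lower edge and outwards along its upper edge. At either end of the disc $u$ has a strict local extremum, so the orbit there only touches the disc. By the Poincar\'e--Bendixson theorem no half-orbit stays in the closed disc. Hence $K_x$ is a disjoint union of orbit segments, each of which is a single point or joins a lower edge to an upper edge.

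Near a segment of the second kind, define $\tilde u$ on each orbit as the mean of the values of $u$ at its two intersections with the curve. Near a segment which is a point, put $\tilde u=u$. The definitions agree where both apply, because $\alpha=du$ near $\Gamma_x$, and so $\tilde u$ is smooth. Holonomy preserves the coorientation given by $\alpha$, so $d\tilde u$ is a positive multiple of $\alpha$. Thus $\tilde uf_x$ has the same critical points as $uf_x$, and the levels of $\tilde u$ on $K_x$ are the segments. Replace $u$ by $\tilde u$.

\smallskip
{\it Step 3: the function $v$.}
In the full case we require $du\wedge dv>0$ on $K_x$. This makes $(u,v)$ injective on $K_x$, since the levels of $u$ there are connected. Such a $v$ exists near each level, and a partition of unity in the variable $u$ combines these functions. The condition is open and convex, so a partition of unity in $x$ finishes the proof.

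In the other case we require that $du\wedge dv>0$ on $\Gamma_x$ and that $(u,v)$ is injective on $\Gamma_x$. Together these are again an open condition. Near a singular point or tip, the first requirement decides which of two points of $\Gamma_x$ on a level of $u$ has the larger $v$. Injectivity then decides this on all levels, so the condition is convex. The decisions made at the two ends of an interval of levels agree. Indeed they do so for $u'$, and by $(**)$ they do not change along the linear path from $u'$ to $u$. We may therefore choose $v$ near each level in accordance with them, and finish as before.
\end{proof}

\section{Uniqueness of Minimal Diagrams in Families}\label{sect:main}

\begin{theorem}\label{thm:fixed}
Let $f$ be a reduced diagram on any surface $\Sigma$. The inclusion $\cR(f)\to\cD(f)$ is a homotopy equivalence if and only if $f$ has no exceptional region. In that case $\cR(f)$ is the isotopy class of $f$.
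\end{theorem}

For a doodle $D$ whose minimal diagram has no trivial component, let ${\rm Aut}(D)$ be the finite group of orientation-preserving combinatorial automorphisms of the cell decomposition given by that diagram.

\begin{theorem}\label{thm:stable}
For a doodle $D$ the following are equivalent.
\begin{itemize}
\item[$(1)$] The minimal diagram of $D$ has no trivial component.
\item[$(2)$] Every stable family of representatives of $D$ can be deformed into a family of minimal diagrams.
\end{itemize}
If they hold, the deformation can be taken constant over any closed set where the family already consists of minimal diagrams. Moreover, deformation classes of stable families of representatives of $D$ over $X$ correspond bijectively to isomorphism classes of principal ${\rm Aut}(D)$-bundles over $X$.
\end{theorem}

Both theorems rest on the next proposition, which applies to both kinds of family.

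\begin{proposition}\label{prop:lower}
Let $Z\subset X$ be compact, with an open neighbourhood $W$ such that $c(f_x)=n$ on $Z$ and $c(f_x)<n$ on $W\setminus Z$. Suppose that for $x\in Z$ the diagram $\hat f_x$ has a small region, but has neither two small regions with a common edge nor a closed chain. Then there is a deformation, supported in $W$, after which $c<n$ throughout $W$.
\end{proposition}

\begin{proof}
We are free to shrink $W$. By Lemma~\ref{lem:mult}(1) the chains of the $f_x$ form a finite covering space of $Z$, which we extend over $W$. Lemma~\ref{lem:onechart} gives a chart for each chain. In the stable case we take it on the filled surface and restrict it to a neighbourhood of its spine. Since $c$ is constant on $Z$, this chart serves for the corresponding chain at all nearby points of $Z$. Applying Lemma~\ref{lem:charts} over the covering space, we obtain smooth families of disjoint charts of types (I) and (II), one for each chain. On a fixed surface they are full. Everything below commutes with the changes of sign up to which they are defined.

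Rescale $u$ so that each chart contains the part $|t|\le1$ of the curve and the zeros of $h$ lie in $(-1,1)$. On a fixed surface we may also assume that the chart contains the set $|v-g|\le|h|+\varepsilon$ over this part, for some $\varepsilon>0$. Outside these parts there are only transverse crossings, and their number is locally constant on $W$.

Consider one chart. For $x\in Z$ the function $h$ has $m\ge2$ zeros counted with multiplicity, where $m$ is locally constant. Apply the Malgrange preparation theorem, \cite{GG}, at each zero and multiply the resulting polynomials. Locally in $x$ this gives
$$p=wh\quad\hbox{on }[-1,1],$$
where $p$ is a monic polynomial of degree $m$, $w$ is nowhere zero, and both are smooth in $x$. The sign of $w$ is that of $h(1)$, so these factorisations can be combined by a partition of unity. The reflection $t\mapsto-t$ acts by $p(t)\mapsto(-1)^mp(-t)$, and in type (II) we average to make $p$ odd.

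Over $Z$ all roots of $p$ are real and lie in $(-1,1)$. So we may assume that over $W$ all its complex roots have real part in $(-r,r)$, for some $r<1$. For $x\in W$ we have $c(f_x)=n$ exactly when the polynomials of all the charts have only real roots.

For $0\le\sigma\le1$ put
$$p_\sigma=e^{\sigma\partial^2}p=\sum_{k\ge0}\frac{\sigma^k}{k!}\,p^{(2k)},\qquad\partial=d/dt.$$
This polynomial is monic of degree $m$, and is odd if $p$ is. It has three further properties.

(i) {\it For $|t|\ge r$ it is non-zero and has the sign of $p$.} Indeed, factorising $p$ over $\R$ shows that the polynomial $p(t+y)$ in $y$ has positive coefficients if $t\ge r$, and that $(-1)^mp(t-y)$ does if $t\le-r$.

(ii) {\it If $p$ has a non-real root, so does $p_\sigma$.} For real $a$ the operator $1+a\partial$ preserves the property of having only real roots, by Rolle's theorem. Hence so does $e^{-\sigma\partial^2}=\lim_k(1-\sigma\partial^2/k)^k$.

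(iii) {\it $p_1$ has a non-real root.} Passing from $p$ to $p_1$ keeps the coefficient of $t^{m-1}$ and adds $m(m-1)$ to that of $t^{m-2}$. The sum of the squares of the roots was less than $m$, and it falls by $2m(m-1)$. So it becomes negative.

Choose an even function $0\le\chi\le1$, equal to $1$ on $[-r,r]$ and with compact support in $(-1,1)$. Put
$$h_\sigma=w^{-1}\bigl(\chi p_\sigma+(1-\chi)p\bigr).$$
By (i), the zeros of $h_\sigma$ are the real roots of $p_\sigma$, with the same multiplicities. Choose an even function $0<\eta\le1$, equal to $1$ near $\pm1$. On a fixed surface, take it so small on the support of $\chi$ that $|\eta h_\sigma|\le\varepsilon$ there. Deform $h$ linearly to $\eta h$, and then through the functions $\eta h_\sigma$. Parametrise this path smoothly by $[0,1]$ and follow it, in all charts at once, up to time $\lambda(x)$. Here $\lambda:X\to[0,1]$ has compact support in $W$ and equals $1$ on $Z$.

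On a fixed surface the moving arcs stay in their charts, so we have a deformation through doodle maps. In the stable case they may leave the image of the chart, and we use the whole $(u,v)$-plane as their ambient surface. Along the points which are not moved, the chart identifies its germ with the old one. Gluing these germs gives a stable family over $X\times[0,1]$.

At the end of the deformation some polynomial has a non-real root. This follows from (iii) for $x\in Z$, and from (ii) for $x\in W\setminus Z$. Hence $c<n$ on $W$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
Suppose that $f$ has no exceptional region. By Lemma~\ref{lem:newman}, $\cR(f)$ is the isotopy class of $f$. Take a family in $\cD(f)$ which lies in $\cR(f)$ over a closed set $X_0$. By Lemma~\ref{lem:mult} we may assume that $c$ has a finite maximum $n$, attained on a compact set $Z$. If $n>c(f)$, Lemma~\ref{lem:newman} shows that Proposition~\ref{prop:lower} applies with $W=X\setminus X_0$, and the maximum is lowered.

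After finitely many steps $c\le c(f)$ everywhere. Then each $\hat f_x$ is isotopic to $f$, so it has no small region, and therefore $f_x=\hat f_x$. Taking $(X,X_0)=(D^k,S^{k-1})$, we see that all relative homotopy groups vanish.

Conversely, suppose that the inclusion is a homotopy equivalence. Then every path with ends in $\cR(f)$ is homotopic, relative to its ends, to a path in $\cR(f)$. We exclude each kind of exceptional region.

For a disc, move its boundary along the path
\begin{equation}\label{eq:flip}
s\mapsto(\cos s,\ \tau\sin s),\qquad -1\le\tau\le1 .
\end{equation}
Trivialise the pullback of $T\Sigma$ to this circle over the whole homotopy. The winding number of the velocity changes by $\pm2$ along (\ref{eq:flip}), but it is constant along a path of diagrams. This is a contradiction.

For an annulus $S^1\times[-1,1]$, move its boundary circles $C_1$ and $C_2$ to heights $\tau$ and $-\tau$. The homotopy gives a map $D^2\times C_1\times C_2\to\Sigma\times\Sigma$. Over $\partial D^2$ it is transverse to the diagonal, with preimage the circle $\{\tau=0,\ s_1=s_2\}$. This circle must then bound modulo $2$ in $D^2\times C_1\times C_2$, which it does not. For a M\"obius band, scale the fibres by $\tau$ and apply the same argument to the two lifts of its boundary to the orientation cover of $\Sigma$.

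The corners of a pinched bigon are opposite. As in Lemma~\ref{lem:onechart}, its closure has a neighbourhood which is a line bundle over $\R/2\pi\Z$, in which the curve is $v=\pm\sin(u/2)$. Consider the family
$$v=\pm\bigl(a\cos(u/2)+b\sin(u/2)\bigr),\qquad a^2+b^2\le1,$$
with $uf$ kept fixed. Its boundary is a loop in $\cR(f)$ which is null-homotopic in $\cD(f)$. Along this loop a preimage of the crossing runs round its circle of $M$ a non-zero number of times. So the loop is essential in $\cR(f)$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
If (1) holds, the first part of the preceding proof gives (2) and its relative form.

If there is a trivial component, place it on the Riemann sphere and move it along (\ref{eq:flip}), keeping the rest of $D$ fixed. Glue the two ends by $z\mapsto1/z$ to get a stable family over $S^1$. The moving circle sweeps out a torus in $N$, on which the pullback of the vertical tangent bundle of $E$ has Euler number $\pm2$. This number is invariant under deformation, and it is zero for a family of immersions. So (2) fails.

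Assume (1). The combinatorial isomorphisms from a fixed minimal diagram to the members of a family of minimal diagrams form a principal ${\rm Aut}(D)$-bundle. By (2), and its relative form over $X\times[0,1]$, this defines an invariant of deformation classes of arbitrary families. Every principal bundle occurs, since ${\rm Aut}(D)$ acts smoothly on a model neighbourhood of the diagram built from squares and strips.

Finally, two families of minimal diagrams with the same bundle are isomorphic. The combinatorial isomorphism is realised by an isomorphism of the bundles $N$, since on each edge this is a convex choice. Locally in $x$ it extends to the germs of surfaces. The local extensions agree along the curves and preserve orientation, so their centre of mass with respect to a partition of unity is again an isomorphism of germs.
\end{proof}

\section{Examples of Spaces of Doodles}\label{sect:examples}

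Write $\Diff_0$ for the identity component of a diffeomorphism group and $T^n$ for the $n$-torus.

\begin{corollary}\label{cor:types}
\begin{itemize}
\item[$(1)$] Let $f$ be a diagram of $n$ circles on a closed connected surface $\Sigma$, all of whose regions are discs with at least three corners. Then $\cD(f)$ has a finite cover which is homotopy equivalent to $\Diff_0(\Sigma)\times T^n$. If $\Sigma$ has negative Euler characteristic, then $\cD(f)\simeq T^n$.
\item[$(2)$] Every component of the space of doodle maps $S^1\to\R^2$ which contains no embedding is homotopy equivalent to $T^2$.
\end{itemize}
\end{corollary}

\begin{proof}
In (2) choose a reduced diagram $f$ in the component. It has at least two crossings, and so no exceptional region. In both cases Theorem~\ref{thm:fixed} lets us replace $\cD(f)$ by the isotopy class of $f$.

By isotopy extension, the orbit map from $G=\Diff_0(\Sigma)\times\Diff_0(M)$ to this class is a fibration. The stabiliser of $f$ acts on the oriented edges and their sides through a finite group $A$. The kernel of this action is weakly contractible. To see this, straighten its elements linearly on the edges and then near the diagram, and use Smale's theorem that the group of diffeomorphisms of a disc fixing the boundary is contractible, \cite{Sm}. The corresponding group for the outer region in the plane is also contractible. So, up to homotopy, $G$ is a covering of $\cD(f)$ with group $A$.

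If the Euler characteristic is negative, $\Diff_0(\Sigma)$ is contractible, \cite{EE}. Also $A$ is trivial, since a periodic homeomorphism of $\Sigma$ isotopic to the identity is the identity. This proves (1).

In (2) we have $G\simeq T^2$. So $\cD(f)$ is aspherical, and its fundamental group $\pi$ is a central extension of $A$ by $\Z^2$. The group $A$ acts faithfully by cyclic shifts on the $2c(f)$ preimages of crossings. Hence $A$ is cyclic and $\pi$ is abelian. The total shift of these points along a loop is a homomorphism $\pi\to\Z$, whose kernel lies in $\Z^2$. So $\pi$ is torsion free, and $\pi\cong\Z^2$.
\end{proof}

For example, the space of representatives of the Borromean doodle on $S^2$ is, up to homotopy, finitely covered by $SO(3)\times T^3$. In contrast, a single exceptional region can rule out any finite model.

\begin{proposition}
Let $f$ be a minimal diagram whose filled surface $\Sigma$ is connected and has genus at least two. Obtain $f^+$ by adding a small embedded circle inside a region. Then $H_1(\cD(f^+);\Z/2)$ is infinite dimensional.
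\end{proposition}

\begin{proof}
Put $P=\cD(f)\times\Sigma$ and fix a circle $C$ of $M$. A self-intersection of $C$ cuts it into two loops. Call the unordered pair $\kappa$ of their free homotopy classes its type. For a type in which both classes are non-trivial, let $Y_\kappa\subset P$ be the set of pairs consisting of a map and a self-intersection of that type. The two preimages of such a point cannot come together in a compact family. So $Y_\kappa$ is closed and of codimension two, and counting intersections with it gives a homomorphism $H_2(P;\Z/2)\to\Z/2$. The sets $Y_\kappa$ are disjoint. Infinitely many are non-empty, since we can push a finger of $C$ round any loop of $\Sigma$ and back across $C$.

For each of these choose a diagram with a crossing of type $\kappa$, and move a much smaller circle once round that crossing. This gives a loop $\mu_\kappa$ in $\cD(f^+)$. Evaluating the extra circle at a base point maps $\cD(f^+)$ to $P\setminus\bigcup Y_\kappa$, and takes $\mu_\kappa$ to a meridian of $Y_\kappa$. A relation $\sum_{\kappa\in S}[\mu_\kappa]=0$ therefore gives a class in $H_2(P;\Z/2)$ which has odd intersection with $Y_\kappa$ exactly for $\kappa\in S$. This group is finite by Corollary~\ref{cor:types}, so there are only finitely many relations.
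\end{proof}

\section{The Space of Plane Doodles}\label{sect:plane}

Let $M$ be the unit circle in $\Sigma=\C$. A non-constant rational function of degree at most two, with no pole on $M$, restricts to a doodle map. With $|a|^2+|b|^2=1$, consider the three $3$-spheres
$$Q_-=\{az^{-1}+bz^{-2}\},\qquad Q_0=\{az+bz^{-1}\},\qquad Q_+=\{az+bz^2\}.$$
The sphere $Q_0$ meets each of the others in a circle. Their union $Q$ lies in the component $\cT$ which contains the embeddings.

\begin{theorem}\label{thm:plane}
The inclusion $Q\to\cT$ is a homotopy equivalence. Hence
$$\cT\simeq S^2\vee S^2\vee S^3\vee S^3\vee S^3,$$
and every other component of the space of doodle maps $S^1\to\R^2$ is homotopy equivalent to $T^2$.
\end{theorem}

A {\bf lima\c con} is a diagram with one crossing and with one loop inside the other. We use the following open sets, in which the sign is that of the non-zero winding numbers of the curve.
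\begin{itemize}
\item $\cE_\pm$ consists of the embeddings.
\item $\cL_\pm$ consists of $\cE_\pm$ and the maps whose resolution is a lima\c con.
\item $\cA$ consists of the maps with a full strip chart of type (III). It contains $\cE_+$ and $\cE_-$.
\item $\cB_\pm$ consists of the maps with a full strip chart of type (IV).
\end{itemize}
Let $\cN$ be their union. In $\cA$ and $\cB_\pm$ the hull consists of the curve and the points of odd winding number, so it does not depend on the chart. By Smale's theorem, \cite{Sm}, the inclusion of the circle $\{az^{\pm1}:|a|=1\}$ in $\cE_\pm$ is a homotopy equivalence, and the space of unparametrised embedded circles is contractible.

\begin{lemma}\label{lem:A}
The inclusion $Q_0\to\cA$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
Taking the first two derivatives at a base point maps $\cA$ to $\C^2\setminus0$, and this map restricts to a homotopy equivalence on $Q_0$. So the inclusion is injective on homotopy groups. It suffices to deform any family in $\cA$ over a sphere $X$ freely into $Q_0$. For then $\cA$ is simply connected, and the inclusion is surjective on homotopy groups.

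Let $Z\subset X$ be the compact set where $f_x$ is not an embedding. Lemma~\ref{lem:charts} gives full charts over a neighbourhood $W$ of $Z$. We take both the charts and the parameter $t$ to preserve orientation. They are then defined up to $(u,v,t)\mapsto(-u,-v,t+\pi)$, and all the following steps commute with this change. The even function $g$ is a smooth function of $u=\cos t$. Extending it and subtracting it from $v$, we may assume that $g=0$. Thus
$$f_x=e(\cos t,\,h(t)),$$
where $e$ is the inverse of the chart. This is an embedding exactly when $h(t)/\sin t$ has no zero.

We make three deformations. First deform $h$ linearly to $b\sin t$, where $b=\varepsilon\int_0^\pi h$ and $\varepsilon>0$ is so small that the hull stays in the chart. Next deform $e$, on a convex neighbourhood of the new hull, to its derivative at $0$ through the embeddings
$$y\mapsto r^{-1}\bigl(e(ry)-e(0)\bigr)+re(0),\qquad 1\ge r>0.$$
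Finally deform the diffeomorphism $t$ of the circle linearly to the rotation with the same mean displacement. Each step stays in $\cA$ and keeps embeddings embedded. Follow the combined path up to time $\lambda(x)$, where $\lambda$ is supported in $W$ and equals $1$ near $Z$.

The family now consists of non-zero real linear maps near $Z$, and of embeddings off $Z$. Since $GL_2(\R)\to\cE_+\cup\cE_-$ is a homotopy equivalence, we can make it linear everywhere by a deformation which is constant near $Z$. Rescaling puts it in $Q_0$.
\end{proof}

\begin{lemma}\label{lem:QN}
The inclusion $Q\to\cN$ is a homotopy equivalence.
\end{lemma}

\begin{proof}
A map is a weak equivalence if it is so over every finite intersection of the members of an open cover, \cite[Corollary~4K.2]{H}. We use the cover by $\cA$, $\cL_\pm$ and $\cB_\pm$. The winding numbers of a curve in the open set $\cA$ are $0$ or $\pm1$, and curves in $\cB_\pm$ are immersed. It follows that the only non-empty intersections are $\cA\cap\cL_\pm=\cE_\pm$ and the sets of lima\c cons $\cL_\pm\cap\cB_\pm$. By symmetry we consider only the positive sign.

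The map $az+bz^2$ is an embedding for $|a|>2|b|$, a cardioid for $|a|=2|b|$, a lima\c con for $0<|a|<2|b|$, and a double covering of a circle for $a=0$. So $Q\cap\cA$ deformation retracts to $Q_0$, and Lemma~\ref{lem:A} deals with $\cA$.

Both $Q\cap\cE_+$ and $Q\cap\cL_+$ deformation retract to the circle $\{az\}$. Proposition~\ref{prop:lower}, with $n=1$, deforms any family in $\cL_+$ into $\cE_+$, relative to a closed set where it already lies in $\cE_+$. The polynomial $p_\sigma$ is here an odd cubic, so the deformation stays in $\cL_+$. This deals with $\cE_+$ and $\cL_+$.

For the isotopy class of a lima\c con, the group $A$ in the proof of Corollary~\ref{cor:types} is trivial. So the orbit map from $G\simeq T^2$ is a weak equivalence. On rotations it is $(\lambda,\mu)\mapsto\lambda\mu az+\lambda\mu^2bz^2$, which is a homeomorphism onto a deformation retract of $Q\cap\cL_+\cap\cB_+$.

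Finally, a family in $\cB_+$ has a family of full charts, by Lemma~\ref{lem:charts} with $Z=X$. Shrinking $h$ linearly to zero deforms it into the space of double coverings of embedded circles, and fixes the members already there. That space fibres over the contractible space of unparametrised circles, with fibre equivalent to $\{bz^2\}$. This circle is a deformation retract of $Q\cap\cB_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Two small regions with a common edge require at least two circles. So the degenerate diagrams of one circle in the plane are the embeddings, the lima\c cons and the closed chains. By Lemma~\ref{lem:onechart}, a map with $c<\infty$ lies in $\cN$ exactly when its resolution is degenerate. Also, a non-degenerate diagram in $\cT$ has a small region. Otherwise Lemma~\ref{lem:newman} would show that $\cT$ contains no degenerate diagram.

Take a family $(D^k,S^{k-1})\to(\cT,\cN)$, perturbed so that $c$ is bounded. Let $n$ be the maximum of $c$ on the closed set where $f_x\notin\cN$, and let $Z$ be the part of this set where $c=n$. By Lemma~\ref{lem:mult}(1), a parameter near $Z$ has $c\le n$. If equality holds, its resolution is non-degenerate, and it lies in $Z$. So Proposition~\ref{prop:lower} applies, with $W$ disjoint from $S^{k-1}$, and lowers $n$. Maps with $c=0$ lie in $\cN$, so after finitely many steps the whole family does.

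Thus $\cN\to\cT$ is a homotopy equivalence, and by Lemma~\ref{lem:QN} so is $Q\to\cT$. Each of the two circles along which the spheres of $Q$ are joined is null-homotopic on both sides, and so contributes a wedge summand $S^2$. The last assertion is Corollary~\ref{cor:types}(2).
\end{proof}

\end{document}
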